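\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\S{{\mathcal S}}
\def\T{{\mathcal T}}
\def\W{{\mathcal W}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\eps{\varepsilon}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\dist{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The regions on which the algebraic Haag theorem holds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Weiner, a split Poincar\'e covariant net with the Bisognano--Wichmann property is determined by the unitary equivalence class of its local algebras along half of a spacelike hyperplane. We find all open subsets $G$ of the hyperplane that can replace this half, in every dimension. Under Weiner's axioms they are exactly the sets containing arbitrarily large balls. For additive nets they are exactly the sets containing infinitely many disjoint balls of one radius, however small and sparse these are. For every other $G$ there are two additive split nets which agree along $G$ and have different mass gaps.

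The main step needs no phase space condition: an additive net is determined by its vacuum vector together with its algebras in a single, arbitrarily small ball at time zero.
\end{abstract}

\section{Introduction}

\subsection{How much of a hyperplane is needed?}

Suppose that we may inspect the local observables of a quantum field theory at one instant and in one part of space, and are told nothing about the dynamics or the vacuum. Whether this identifies the theory depends on the part of space. A bounded region is too small, as the locally Fock property of $P(\phi)_2$ models \cite{GJ} and the local equivalence of free fields of different masses \cite{EF} show. A half-space is enough: this is the algebraic Haag theorem of Weiner \cite[Thm.~4.2]{W}. Our aim is to locate the dividing line.

Let $H$ be the time zero hyperplane of $(1+d)$-dimensional Minkowski space, $d\geq 1$, and let $G\subset H$ be open. By a {\bf model} we mean a vacuum net $(\A,U)$ with the Reeh--Schlieder and Bisognano--Wichmann properties; see Section \ref{sec:prel}. Two models are {\bf equivalent along $G$} if there is a unitary $V$ with
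$$
V\A(K^\diamond)V^*=\tilde\A(K^\diamond)
$$
for all double cones $K^\diamond$ with base $K\subset G$. Nothing is assumed about the action of $V$ on the vacuum or the symmetries. The models are {\bf equivalent} if one unitary carries $\A(O)$ onto $\tilde\A(O)$ for all double cones $O$, and $U$ into $\tilde U$. Put
$$
\delta_G(\mathbf x)=\dist(\mathbf x,H\setminus G),\qquad
r(G)=\limsup_{|\mathbf x|\to\infty}\delta_G(\mathbf x)\in[0,\infty].
$$
Thus $r(G)=\infty$ means that $G$ contains arbitrarily large balls, and $r(G)>0$ means that it contains infinitely many disjoint balls of equal radius.

\begin{theorem}\label{main}
Let $G\subset H$ be open. Consider pairs of models at least one of which has the split property or satisfies the Haag--Swieca compactness condition.
\begin{itemize}
\item[(a)] Equivalence along $G$ implies equivalence for all such pairs if and only if $r(G)=\infty$.
\item[(b)] Equivalence along $G$ implies equivalence for all such pairs of additive models if and only if $r(G)>0$.
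\end{itemize}
In the counterexamples both models are split, and in those for (b) they have different mass gaps.
\end{theorem}

So an additive split model is determined by its algebras in a half-infinite tube of any width, and a convex $G$ suffices precisely when it is unbounded. Infinite volume is not the criterion. A horn whose width tends to zero, no matter how slowly, is too small.

The positive part of (b) rests on a unique continuation theorem.

\begin{theorem}\label{local}
Suppose that two additive models are equivalent along an open ball $B\subset H$ by a unitary $V$ with $V\Omega=\tilde\Omega$. Then $V$ is an equivalence of the models.
\end{theorem}

This needs no phase space condition. Theorem \ref{main}(b), in contrast, becomes false without one, in every dimension (Proposition \ref{nosplit}).

\subsection{Comparison with earlier work}

Weiner's theorem is the ``if'' part of (a) for a half-space and two split models. From his proof we take the idea of translating the equivalence to infinity, where the two vacua become indistinguishable, and passing to a limit by compactness. He obtains the limit by extending results of Doplicher and Longo \cite{DL} on split inclusions. We use a shorter argument with vacuum correlations.

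The real difference comes after the limit has been taken. A half-space is the base of a wedge, so in \cite{W} the two models then have wedge algebras in common, and with them their boosts. The known reconstructions of spacetime symmetries from modular data \cite{BS,GL,BDFS} likewise start from wedge algebras. If $r(G)$ is finite, the limit gives agreement only in a bounded ball. Since no time-slice property is assumed, even all translates of that ball within $H$ need not determine a wedge algebra by generation.

We recover the modular conjugation of a wedge from two small balls which are mirror images of each other, using positivity and the uniqueness of polar decomposition. The modular operator is then found from a quadratic form. For this the conjugation must act geometrically on the given local algebras. The PCT theorem of Guido and Longo \cite{GL} gives such an action on the wedge algebras, hence on the dual net, which is in general larger. In Section \ref{sec:pct} we prove it for every additive model.

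The counterexamples in Section \ref{sec:ex} use familiar ingredients. These are generalized free fields without the time-slice property \cite{HSch}, test functions of Jaffe's type \cite{Ja}, and a spontaneously broken shift of the field; compare \cite{BDLR} on broken symmetries without currents. The point of the construction is to make the shift unitarily implementable along a prescribed unbounded set.

\section{Preliminaries: models and modular objects}\label{sec:prel}

A {\bf base} is a nonempty, bounded, connected open subset of a spacelike hyperplane which equals the interior of its closure. One may also require it to be simply connected, as in \cite{W}; this changes nothing below. Its open domain of dependence is a {\bf double cone}. For $K\subset H$ this is
$$
K^\diamond=\{(t,\mathbf x):|t|<\dist(\mathbf x,H\setminus K)\}.
$$
We write $D_\rho(x)=\{y:|y_0-x_0|+|\mathbf y-\mathbf x|<\rho\}$.

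A model consists of von Neumann algebras $\A(O)$ on a Hilbert space $\H$, indexed by double cones, and a strongly continuous unitary representation $U$ of the connected Poincar\'e group. The algebra of an arbitrary open set is generated by those of the double cones inside it. As in \cite{W}, we require:
\begin{itemize}
\item[(1--3)] {\bf Isotony, locality and covariance.}
\item[(4)] {\bf Positivity of energy.} The translations $U(x)$ have spectrum in the closed forward cone. The Hamiltonian is denoted by $P_0$.
\item[(5)] {\bf Vacuum.} There is a translation invariant unit vector $\Omega$, unique up to phase. We put $\omega=\langle\Omega,\cdot\,\Omega\rangle$.
\item[(6)] {\bf Reeh--Schlieder property.} $\Omega$ is cyclic for each $\A(O)$.
\item[(7)] {\bf Bisognano--Wichmann property.} Let $\W=\{x_1>|x_0|\}$, let $\Lambda_\theta$ be the boost multiplying $x_1\pm x_0$ by $e^{\pm\theta}$, and write $U(\Lambda_\theta)=e^{i\theta Q}$. The modular operator of $(\A(\W),\Omega)$ is $\Delta=e^{-2\pi Q}$.
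\end{itemize}
The following properties are assumed only when stated.
\begin{itemize}
\item[(8)] {\bf Split property.} If $\overline{O_1}\subset O_2$, some type I factor lies between $\A(O_1)$ and $\A(O_2)$.
\item[($8'$)] {\bf Haag--Swieca compactness} \cite{HSw}. The sets $\{1_{[0,E]}(P_0)A\Omega:A\in\A(O),\ \|A\|\le1\}$, $E<\infty$, are relatively compact.
\item[(9)] {\bf Additivity.} For every $\eps>0$, each $\A(O)$ is generated by the algebras of double cones in $O$ of Euclidean diameter less than $\eps$.
\end{itemize}
Condition (9) follows from additivity in the form discussed in \cite{W}. For the implication from (8) to ($8'$), which we shall not use, see \cite{BDL}.

The local algebras of a model together act irreducibly. Let $J$ be the modular conjugation of $(\A(\W),\Omega)$. By Borchers' theorem \cite{Bo},
\begin{equation}\label{borchers}
JU(x)J=U(jx),\qquad jx=(-x_0,-x_1,x_2,\dots,x_d).
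\end{equation}

For a von Neumann algebra $\N$, let $L(\N)$ be the closure of the real space $\{A\Omega:A=A^*\in\N\}$, and put $L(O)=L(\A(O))$. If $\eta\in L(\W)$, then $\Delta^{1/2}\eta=J\eta$. Hence $\theta\mapsto e^{i\theta Q}\eta$ is continuous and bounded by $\|\eta\|$ on the strip $0\le\Im\theta\le\pi$, and holomorphic inside. For $\eta\in L(-\W)$ the same holds with $\Delta^{-1/2}$ and the strip $-\pi\le\Im\theta\le0$.

We record a standard way of returning from vectors to operators.

\begin{lemma}\label{member}
Let $\N\subset\M$ be von Neumann algebras with $\Omega$ separating for $\M$. If $X=X^*\in\M$ and $X\Omega\in L(\N)$, then $X\in\N$.
\end{lemma}
\begin{proof}
Choose self-adjoint $X_n\in\N$ with $X_n\Omega\to X\Omega$. Then $X_n\to X$ on the dense subspace $\M'\Omega$. For $\xi,\eta$ in this subspace and $C\in\N'$ we have $\langle X_n\xi,C\eta\rangle=\langle C^*\xi,X_n\eta\rangle$. In the limit, $XC=CX$.
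\end{proof}

\section{On the modular conjugation of an additive net}\label{sec:pct}

For a vector $\eta$ localized near the edge of $\W$, the vector $J\eta$ is the result of a boost by $i\pi$. We shall extrapolate to this value from small real boosts, which do not spread the localization much. The first step is to enlarge the domain of analyticity.

\begin{lemma}\label{annulus}
Let $\eta\in L(D_\eps(\eps e_1))$, $R>1$ and $\Im t\geq2\eps R$. There is a holomorphic function $\Phi$ on the annulus $R^{-1}<|z|<R$, bounded by $\|\eta\|$, such that
$$
\Phi(e^\theta)=e^{itP_0}e^{i\theta Q}\eta\quad(\theta\in\RR,\ |\theta|<\log R),\qquad \Phi(-1)=e^{itP_0}J\eta .
$$
\end{lemma}
\begin{proof}
With $a=2\eps e_1$ we have $D_\eps(\eps e_1)\subset\W\cap(a-\W)$. So $\eta\in L(\W)$ and $\eta':=U(-a)\eta\in L(-\W)$. For $|\Re\theta|<\log R$ set
$$
\Phi(e^\theta)=
\begin{cases}
e^{itP_0}e^{i\theta Q}\eta, & 0\le\Im\theta\le\pi,\\
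U(te_0+\Lambda_\theta a)\,e^{i\theta Q}\eta', & -\pi\le\Im\theta\le0.
\end{cases}
$$
The imaginary part $y$ of $te_0+\Lambda_\theta a$ lies in the $(x_0,x_1)$-plane and satisfies $y_0\pm y_1=\Im(t\pm2\eps e^{\pm\theta})>0$. The argument of $U$ is therefore in the forward tube, where $U$ is holomorphic and contractive.

For real $\theta$ the two expressions agree by covariance. The first takes the value $e^{itP_0}e^{i\theta Q}J\eta$ at $\theta+i\pi$. At $\theta-i\pi$ the second takes the value
$$
e^{itP_0}U(-\Lambda_\theta a)e^{i\theta Q}J\eta'=e^{itP_0}e^{i\theta Q}U(-a)J\eta',
$$
which is the same by (\ref{borchers}). By Morera's theorem the two halves form one holomorphic function.
\end{proof}

\begin{proposition}\label{fuzzy}
There is a numerical constant $C$ such that, in every model and for all $x$ and $\eps>0$,
$$
J\A(D_\eps(x))J\subset\A(D_{C\eps}(jx)).
$$
\end{proposition}
\begin{proof}
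By (\ref{borchers}) we may take $x=\eps e_1$. Put $b=600$, $R=2(2b)^9$ and $\rho=8\eps R$. Let $\eta\in L(D_\eps(x))$ be a unit vector. We first show that
\begin{equation}\label{Jeta}
J\eta\in L:=L(D_{\rho+4\eps}(0)).
\end{equation}

For $n\geq1$ and $0\le k\le2n$ define the real numbers
$$
z_k=1+\frac{k}{2n},\qquad a_k=(-z_k)^n\prod_{l\ne k}\frac{-1-z_l}{z_k-z_l}.
$$
Lagrange interpolation of $z^nq(z)$ gives $q(-1)=\sum_ka_kq(z_k)$ for every Laurent polynomial $q(z)=\sum_{|l|\le n}q_lz^l$. Moreover,
$$
\sum_k|a_k|\le2^n3^{2n}\sum_k\frac{(2n)^{2n}}{k!\,(2n-k)!}\le(72e^2)^n\le b^n .
$$
Put $\eta_n=\sum_ka_kU(\Lambda_{\log z_k})\eta$, so that $\|\eta_n\|\le b^n$. These boosts map $D_{2\eps}(0)$ into $D_{4\eps}(0)$, and the coefficients are real. Hence $e^{itP_0}\eta_n\in L$ for real $|t|\le\rho$.

For $\Im t\geq\rho/4$, consider the function $\Phi$ of Lemma \ref{annulus}. Its $l$-th Laurent coefficient has norm at most $R^{-|l|}$. So the terms with $|l|>n$ contribute at most $2(2/R)^n$ on $1\le|z|\le2$. Applying the interpolation formula to the remaining terms, we get
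\begin{equation}\label{approx}
\|e^{itP_0}(\eta_n-J\eta)\|\le4(2b/R)^n\qquad(\Im t\geq\rho/4).
\end{equation}

Let $\xi$ be a unit vector with $\Im\langle\xi,\zeta\rangle=0$ for all $\zeta\in L$. The function $f_n(t)=\langle\xi,e^{itP_0}\eta_n\rangle$ is holomorphic in the upper half-plane and real on $[-\rho,\rho]$. By reflection it extends continuously to the disc $|t|\le\rho$, holomorphically inside, with $|f_n|\le b^n$. Thus $|f_{n+1}-f_n|\le2b^{n+1}$ on the disc. On the boundary arc where $\Im t\geq\rho/2$, (\ref{approx}) improves this to $2b^{n+1}(2/R)^n$.

This arc is one third of the circle, so its harmonic measure is at least $1/9$ at every point with $|t|\le\rho/2$. At such points the two constants theorem gives
$$
|f_{n+1}(t)-f_n(t)|\le2b^{n+1}(2/R)^{n/9}=2b\,2^{-n}.
$$
So $f_n$ converges on $|t|<\rho/2$ to a holomorphic function $f$ with $f(0)$ real. By (\ref{approx}), $f(t)=\langle\xi,e^{itP_0}J\eta\rangle$ for $\Im t>\rho/4$, and hence on the whole upper half of this disc. Therefore $\langle\xi,J\eta\rangle$ is real. Since $L$ is a closed real subspace and $\xi$ was arbitrary, (\ref{Jeta}) follows.

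Now let $A=A^*\in\A(D_\eps(x))$. For large $l$, the algebra $\M=\A(\W+le_1)'$ contains both $JAJ$ and $\A(D_{\rho+4\eps}(0))$, and $\Omega$ separates it. By (\ref{Jeta}) and Lemma \ref{member}, $JAJ\in\A(D_{\rho+4\eps}(0))$. This proves the claim with $C=8R+5$.
\end{proof}

For $D=D_\rho(x)$ write $\A[D]=\bigcap_{s>\rho}\A(D_s(x))$.

\begin{corollary}\label{pct}
In an additive model, $J\A[D]J=\A[jD]$ for every $D=D_\rho(x)$.
\end{corollary}
\begin{proof}
The algebra $\A(D_s(x))$ is generated by subalgebras of the $\A(D_\eps(y))$ with $y\in D_s(x)$. Hence $J\A(D_s(x))J\subset\A(D_{s+C\eps}(jx))$ for every $\eps>0$. This gives $J\A[D]J\subset\A[jD]$, and equality follows from $J^2=1$.
\end{proof}

By covariance, the corollary holds for every wedge with edge in $H$, with $j$ the reflection in that edge.

\section{One ball and the vacuum}\label{sec:local}

\begin{lemma}\label{core}
In any model, $\A(O)\Omega$ is a core for $\Delta^{1/4}$ for every double cone $O\subset\W$.
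\end{lemma}
\begin{proof}
Let $\xi$ in the domain of $\Delta^{1/4}$ be orthogonal to $\A(O)\Omega$ in the graph inner product. Take a double cone $O_0$ with $\overline{O_0}\subset O$ and a vector $\eta\in\A(O_0)\Omega$. Let $\nu$ be the spectral measure of $Q$ between $\xi$ and $\eta$. The function
$$
\langle\xi,e^{i\theta Q}\eta\rangle+\langle\Delta^{1/4}\xi,e^{i\theta Q}\Delta^{1/4}\eta\rangle
=\int e^{i\theta\lambda}(1+e^{-\pi\lambda})\,d\nu(\lambda)
$$
vanishes for small real $\theta$. Since $\eta$ is in the domain of $\Delta^{1/2}$, it is the continuous boundary value of a function holomorphic in $0<\Im\theta<\pi/2$. So it vanishes on $\RR$, and $\nu=0$. In particular $\langle\xi,\eta\rangle=0$, and (6) gives $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We may assume $V=1$. Let $\W$ now be any wedge whose edge lies in $H$ and meets $B$. Denote its modular objects in the two models by $J,\Delta$ and $\tilde J,\tilde\Delta$.

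{\it The conjugations agree.} Choose a double cone $D$ over a small ball in $H$ such that $\overline D\subset\W$ and the closed bases of $D$ and $jD$ lie in $B$. Then $\A[D]=\tilde\A[D]$ and $\A[jD]=\tilde\A[jD]$. Put $L=L(\A[D])$. By Corollary \ref{pct}, both $J$ and $\tilde J$ map $L$ onto $L(\A[jD])$. So $g=J\tilde J|_L$ is an orthogonal transformation of the real Hilbert space $(L,\Re\langle\cdot,\cdot\rangle)$.

Let $\Pi$ be the real orthogonal projection onto $L$, and put $T=\Pi J|_L$ and $\tilde T=\Pi\tilde J|_L$. These operators are symmetric, being compressions of orthogonal involutions. For $0\ne\eta\in L$ we have
$$
\Re\langle\eta,T\eta\rangle=\langle\eta,\Delta^{1/2}\eta\rangle>0,
$$
and likewise for $\tilde T$. Also $\tilde T=Tg$, whence $\tilde T^2=Tgg^*T=T^2$. Uniqueness of the positive square root gives $\tilde T=T$. As $T$ is injective, $g=1$. The operator $J\tilde J$ is complex linear and $L+iL$ is dense, so $J=\tilde J$.

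{\it The modular operators agree.} For $A\in\A(D)=\tilde\A(D)$,
$$
\|\Delta^{1/4}A\Omega\|^2=\langle A\Omega,JA^*\Omega\rangle=\|\tilde\Delta^{1/4}A\Omega\|^2.
$$
By Lemma \ref{core}, the closed forms of $\Delta^{1/2}$ and $\tilde\Delta^{1/2}$ thus agree on a common form core. Hence $\Delta=\tilde\Delta$.

{\it The models agree.} By (7), the closed subgroup on which $U$ and $\tilde U$ coincide contains the boosts generated by $(x_k-c_k)\partial_0+x_0\partial_k$, for $1\le k\le d$ and $\mathbf c\in B$. These vector fields generate the Poincar\'e Lie algebra, so $U=\tilde U$. The base of any double cone of sufficiently small diameter can be moved into $B$ by a Poincar\'e transformation. So $\A$ and $\tilde\A$ agree on all small double cones, and by additivity on all double cones.
\end{proof}

\section{Equivalence of models}\label{sec:equiv}

It remains to make an equivalence along $G$ preserve the vacuum. We use the following consequence of irreducibility, cf.\ \cite[Lemma 4.1]{W}: for each unit vector $\Psi$,
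\begin{equation}\label{tail}
\big\|\big(\langle\Psi,\cdot\,\Psi\rangle-\omega\big)|_{\A(D_s(0))'}\big\|\to0\qquad(s\to\infty).
\end{equation}
Indeed, by Kaplansky's theorem $\Psi$ is a limit of vectors $u\Omega$ with $u$ a local unitary, and for such a vector the left side is eventually zero.

The phase space conditions enter only through the next lemma.

\begin{lemma}\label{joint}
Assume (8) or ($8'$), and let $O_1,O_2$ be double cones over balls in $H$ with disjoint closures. Then $(A_1,A_2)\mapsto\omega(A_1A_2)$ is jointly weakly continuous on the product of the unit balls of $\A(O_1)$ and $\A(O_2)$.
\end{lemma}
\begin{proof}
Under (8) there is a factorization $\H=\H_1\otimes\H_2$ with $\A(O_i)$ acting on $\H_i$. Approximate $\Omega$ by finite sums of product vectors. This approximates our function uniformly by finite sums of products of normal functionals.

Under ($8'$) we use a device from \cite{BDF}. It suffices to treat self-adjoint $A_i$. There is $\delta>0$, depending only on the balls, such that $\langle A_1\Omega,e^{itP_0}A_2\Omega\rangle$ is real for real $|t|\le\delta$. Reflection and the mean value property give
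$$
\omega(A_1A_2)=\Re\langle A_1\Omega,h(P_0)A_2\Omega\rangle,\qquad
h(E)=\frac1\pi\int_0^\pi\exp(i\delta Ee^{i\vartheta})\,d\vartheta .
$$
Since $h(E)\to0$ as $E\to\infty$, the map $A_2\mapsto h(P_0)A_2\Omega$ sends the unit ball to a relatively compact set. It is therefore continuous there from the weak to the norm topology, and the claim follows.
\end{proof}

\begin{proposition}\label{limit}
Let two models be equivalent along $G$, with $r=r(G)>0$, and let one of them satisfy (8) or ($8'$). Then there is a unitary $W$ with $W\Omega=\tilde\Omega$ and $W\A(K^\diamond)W^*=\tilde\A(K^\diamond)$ for all bases with $\overline K\subset\{\mathbf x\in H:|\mathbf x|<r\}$.
\end{proposition}
\begin{proof}
Choose $\mathbf x_n\in H$ tending to infinity with $\delta_G(\mathbf x_n)\to r$, and let
$$
\gamma_n=\operatorname{Ad}\big(\tilde U(-\mathbf x_n)VU(\mathbf x_n)\big).
$$
For each $K$ as in the statement, $\gamma_n$ maps $\A(K^\diamond)$ onto $\tilde\A(K^\diamond)$ once $n$ is large. By locality and (\ref{tail}) with $\Psi=V^*\tilde\Omega$,
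\begin{equation}\label{states}
\|(\tilde\omega\circ\gamma_n-\omega)|_{\A(D_s(0))}\|\to0\qquad(s<r).
\end{equation}
The same then holds with the models exchanged and $\gamma_n^{-1}$ in place of $\gamma_n$.

Fix $O_1,O_2$ as in Lemma \ref{joint} inside some $D_s(0)$ with $s<r$. By (\ref{states}), the correlation function of either model is a uniform limit of that of the other composed with the $\gamma_n^{\pm1}$. So both are jointly continuous, and the situation is symmetric in the two models.

All limits below are taken along a fixed free ultrafilter. For $A\in\bigcup_{s<r}\A(D_s(0))$, let $\gamma(A)$ be the weak limit of $\gamma_n(A)$. By (\ref{states}),
$$
\|\gamma(A)\tilde\Omega\|\le\lim\|\gamma_n(A)\tilde\Omega\|=\|A\Omega\|,
$$
so $WA\Omega=\gamma(A)\tilde\Omega$ defines a contraction with $W\Omega=\tilde\Omega$. For $A_i\in\A(O_i)$, joint continuity gives
$$
\langle WA_1\Omega,WA_2\Omega\rangle=\lim\tilde\omega\big(\gamma_n(A_1)^*\gamma_n(A_2)\big)=\langle A_1\Omega,A_2\Omega\rangle .
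$$
By (6), $W$ is an isometry. The $\gamma_n^{-1}$ give an isometry $\tilde W$ in the same way. By (\ref{states}),
$$
\langle\tilde A\tilde\Omega,WA\Omega\rangle=\lim\tilde\omega\big(\tilde A^*\gamma_n(A)\big)=\lim\omega\big(\gamma_n^{-1}(\tilde A)^*A\big)=\langle\tilde W\tilde A\tilde\Omega,A\Omega\rangle
$$
for $\tilde A\in\bigcup_{s<r}\tilde\A(D_s(0))$. Hence $\tilde W=W^*$, and $W$ is unitary.

Now $\gamma_n(A)\tilde\Omega\to WA\Omega$ weakly and with convergence of norms, hence in norm. For $A,A'\in\bigcup_{s<r}\A(D_s(0))$ it follows that
$$
WAA'\Omega=\lim\gamma_n(A)\gamma_n(A')\tilde\Omega=\gamma(A)WA'\Omega .
$$
Thus $WAW^*=\gamma(A)$, so $W\A(K^\diamond)W^*\subset\tilde\A(K^\diamond)$. The reverse inclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of the ``if'' parts of Theorem \ref{main}]
For (b), combine Proposition \ref{limit} with Theorem \ref{local}.

For (a) we finish as in \cite{W}. The unitary $W$ of Proposition \ref{limit} matches the algebras of all double cones with base in $H$. Every bounded subset of a wedge with edge in $H$ lies in the double cone over a cube contained in that wedge. So $W$ matches the algebras of these wedges, and by (7) their boosts. Therefore $WUW^*=\tilde U$, and covariance takes care of the remaining double cones.
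\end{proof}

\noindent{\bf Remark.}
Additivity was used only in Corollary \ref{pct} and in the last line of the proof of Theorem \ref{local}. Suppose instead that both models satisfy $J\A(O)J=\A(jO)$, as nets generated by Wightman fields do \cite{BiWi}. Then $r(G)>0$ still gives a unitary which matches the representations and the algebras of small double cones. It also matches the wedge algebras, because by Takesaki's theorem the boosts of any $\A(O)$ with $O\subset\W$ generate $\A(\W)$. If neither property is assumed and $0<r(G)<\infty$, the models can be inequivalent, as we show next. We do not know whether their Poincar\'e representations can then differ.

\section{Counterexamples}\label{sec:ex}

\subsection{Subnets of a tower of free fields}

For $n\geq1$ let $E_n=(n^2-\nabla^2)^{1/2}$ on $L^2(\RR^d)$. For real $f\in C_c^\infty(\RR^{1+d})$ put
$$
I_nf=E_n^{-1/2}\int e^{itE_n}f(t,\cdot)\,dt,
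$$
regarded as a vector in the $n$-th summand of $\mathfrak h=\bigoplus_{n\geq1}L^2(\RR^d)$. Let $\H$ be the symmetric Fock space over $\mathfrak h$, $\H_+$ its part with even particle number, and $\varphi(\xi)$ the Segal field. Let $\T(O)$ be generated by all $e^{i\varphi(I_nf)}$ with $f$ supported in $O$. This is the tensor product of the free scalar nets of masses $1,2,\dots$, and it satisfies (1--7).

\begin{lemma}\label{subnet}
Let $\B\subset\T$ be an isotone covariant subnet such that $\overline{\B(O)\Omega}$ is independent of $O$. Restricted to this subspace, $\B$ is a split model.
\end{lemma}
\begin{proof}
Properties (1--6) are immediate. Property (7) holds because $\B(\W)$ is invariant under the modular group of $\T(\W)$.

By \cite{BDF}, a model is split if for each $O$ the maps $\Theta_\beta:A\mapsto e^{-\beta P_0}A\Omega$ on the local algebra are nuclear, with $\log\|\Theta_\beta\|_1\le(\beta_0/\beta)^p$ for some $\beta_0,p>0$. This condition passes to subnets, so we check it for $\T(K^\diamond)$ with $K\subset H$ a ball. Let $\Pi_\pm$ project onto $\bigoplus_n\overline{E_n^{\pm1/2}C_c^\infty(K)}$, and let $E=\bigoplus_nE_n\geq1$. The second quantization estimate of Buchholz and Wichmann \cite[Thm.~2.1]{BuWi} gives
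$$
\log\|\Theta_\beta\|_1\le\frac{c}{1-e^{-\beta}}\sum_\pm\|e^{-\beta E}\Pi_\pm\|_1
$$
with a numerical constant $c$. Take $\chi\in C_c^\infty(H)$ equal to $1$ on $K$. On the $n$-th summand,
$$
e^{-\beta E}\Pi_\pm=\big(e^{-\beta E_n}E_n^{\pm1/2}E_1^k\big)\big(E_1^{-k}\chi E_1^{1/2}\big)\big(E_1^{-1/2}E_n^{\mp1/2}\big)\Pi_\pm .
$$
For a large fixed $k$ the middle factor is trace class. Since $E_1\le E_n\le nE_1$ and $E_n\geq n$, the trace norm is at most a constant times $\beta^{-k-1/2}e^{-\beta n/2}n^{1/2}$. Summing over $n$ gives the required bound.
\end{proof}

Let $1\le\mu_1\le\mu_2\le\dots$ satisfy $\sum1/\mu_k<\infty$. Let $\D$ consist of the real $f\in C_c^\infty(\RR^{1+d})$ such that, for every $h>0$,
$$
\|\partial^\alpha f\|_\infty\le C_{f,h}\,h^{|\alpha|}\mu_1\cdots\mu_{|\alpha|}\qquad\text{for all }\alpha .
$$
This non-quasianalytic class is a Poincar\'e invariant algebra with partitions of unity. For the last point apply \cite[\S\S1.3--1.4]{Ho} to a sequence $\mu_k'=o(\mu_k)$ with $\sum1/\mu_k'<\infty$. Put
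$$
\kappa(s)=\sup_{k\geq0}\frac{s^k}{\mu_1\cdots\mu_k}=\prod_k\max(1,s/\mu_k),\qquad c_n=\big(n^3\kappa(2n)\big)^{1/2}.
$$
For $f\in\D$, the function $\kappa(2|p_0|)|\hat f(p)|$ is bounded and $\hat f$ is rapidly decreasing. Hence $If=\bigoplus_nc_nI_nf$ belongs to $\mathfrak h$. For $v\in\RR$ set $\phi_v(f)=\varphi(If)+v\int f$. We define covariant subnets of $\T$ by
$$
\F(O)=\{e^{i\phi_0(f)}\}'',\qquad \B_v(O)=\{\cos\phi_v(f)\}'',
$$
where $f\in\D$ has support in $O$.

\begin{lemma}\label{additive}
The nets $\F$ and $\B_v$ with $v\ne0$, acting on $\H$, and the net $\B_0$, restricted to $\H_+$, are additive split models.
\end{lemma}
\begin{proof}
Let a double cone $O$ be a union of double cones $O_\alpha$. A partition of unity and the Weyl relations give $\F(O)=\bigvee_\alpha\F(O_\alpha)$.

For $\B_v$, let $\S(O)$ be the weakly closed span of the operators $\sin\phi_v(f)$ with $f$ supported in $O$. The Weyl relations give $\S(O)\S(O)\subset\B_v(O)$ and $\B_v(O)\S(O)\subset\S(O)$. Each $\S(O)$ contains a self-adjoint unitary, namely $\operatorname{sgn}\phi_v(f)$ with $If\ne0$.

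Put $\N=\bigvee_\alpha\B_v(O_\alpha)$. As $O$ is connected, any two members of the cover are joined by a chain of overlapping members. Take such unitaries $s_i$ in the overlaps. For $X\in\S(O_\alpha)$ and $Y\in\S(O_\beta)$ we then have
$$
XY=(Xs_1)(s_1s_2)\cdots(s_lY)\in\N .
$$
Write $f=\sum f_i$ with each $f_i$ supported in a member of the cover. Then $\cos\phi_v(f)$ is a linear combination of products of the $\cos\phi_v(f_i)$ and $\sin\phi_v(f_i)$ with an even number of sines. Each cosine $C$ is itself a product $(Cs)s$ of two elements of some $\S(O_\alpha)$. Hence $\cos\phi_v(f)\in\N$, which proves additivity.

By the Reeh--Schlieder theorem, each local algebra now has the same cyclic subspace as the whole net. The summands of $\mathfrak h$ carry inequivalent irreducible representations, so the closed complex span of $I\D$ is $\mathfrak h$. The cyclic subspace is therefore $\H$ for $\F$, and $\H_+$ for $\B_0$.

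For $v\ne0$ choose $h\in\D$ with $v\int h=\pi/2$, and let $h_a$ be its translate by $a\in H$. As $a\to\infty$, the operator $\cos\phi_v(f+h_a)$ tends weakly to a nonzero multiple of $\sin\phi_v(f)$. So the whole net $\B_v$ generates every $\F(O)$, and its cyclic subspace is $\H$. Lemma \ref{subnet} now applies.
\end{proof}

\subsection{An extra dimension}

The masses $1,2,\dots$ can be read as momenta in a periodic direction $z$. Call a real smooth function of the form $\psi(z)=\sum_{n\geq1}\psi_n\cos nz$ a {\bf profile}. For a profile $\psi$ and a real $\chi\in C_c^\infty(H)$ put
$$
\xi(\chi,\psi)=\bigoplus_nc_n^{-1}\psi_nE_n^{1/2}\chi,\qquad
\xi'(\chi,\psi)=\bigoplus_nic_n^{-1}\psi_nE_n^{-1/2}\chi .
$$
From $E_n\le nE_1$ we get
\begin{equation}\label{norm}
\|\xi(\chi,\psi)\|^2\le\|E_1^{1/2}\chi\|^2\sum_n\frac{\psi_n^2}{n^2\kappa(2n)} .
\end{equation}
Directly from the definitions,
\begin{equation}\label{wave}
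\Re\langle\xi(\chi,\psi),If\rangle=\int f(x)u(x,0)\,dx,\qquad
u(t,\cdot,z)=\sum_n\psi_n\cos(nz)\cos(tE_n)\chi .
\end{equation}
Here $u$ solves the massless wave equation in $(t,\mathbf x,z)$ with Cauchy data $(\chi\otimes\psi,0)$. The same holds for $\xi'$ with data $(0,\chi\otimes\psi)$. In particular, $u(t,\mathbf x,0)$ depends only on the data within distance $|t|$ of $(\mathbf x,0)$.

\begin{lemma}\label{even}
Let $S=\{|x_0|<1\}$. There is a unitary $V_0:\H_+\to\H$ with $V_0(A|_{\H_+})V_0^*=A$ for all $A\in\B_0(S)$.
\end{lemma}
\begin{proof}
Take $\chi\ne0$ and a nonzero profile vanishing on $[-1,1]$, and let $\xi,\xi'$ be the associated vectors. By (\ref{wave}), the fields $\varphi(i\xi)$ and $\varphi(i\xi')$ commute with $\F(S)$. Also $\Im\langle\xi,\xi'\rangle\ne0$. The Stone--von Neumann theorem gives $\H=L^2(\RR)\otimes\K$, with these two fields acting as multiples of position and momentum on the first factor.

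The particle number parity reverses both fields. So it has the form $\Gamma_1\otimes\Gamma_2$, with $\Gamma_1$ the reflection of $L^2(\RR)$, and $\B_0(S)\subset1\otimes\{\Gamma_2\}'$. In terms of eigenspaces,
$$
\H_+=(L^2_+\otimes\K_+)\oplus(L^2_-\otimes\K_-).
$$
Choose unitaries $u_\pm:L^2_\pm\to L^2(\RR)$ and put $V_0=(u_+\otimes1)\oplus(u_-\otimes1)$.
\end{proof}

On a short interval, the constant function can be built from high frequencies at a small exponential cost.

\begin{lemma}\label{profile}
For each $\tau>0$ there is $\delta\in(0,1)$ with the following property. For every $N\in\NN$ there is a profile with $\psi=1$ on $[-\delta,\delta]$, with $\psi_n=0$ for $n\le N$, and with $|\psi_n|\le2^{1+\tau N}$ for all $n$.
\end{lemma}
\begin{proof}
A real function $q(z)=\sum_{n=0}^Nq_n\cos nz$ is a polynomial of degree at most $N$ in $\cos z$. By the extremal property of Chebyshev polynomials,
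$$
|q_0|\le\max_{[0,\pi]}|q|\le\lambda(\delta)^N\max_{[2\delta,\pi]}|q|,
$$
where $\lambda(\delta)\to1$ as $\delta\to0$. Choose $\delta$ with $\lambda(\delta)\le2^\tau$. By the Hahn--Banach theorem, $q\mapsto q_0$ is given by a real measure on $[2\delta,\pi]$ of norm at most $2^{\tau N}$. Symmetrize this measure on the circle, and convolve it with a smooth even probability density supported in $[-\delta,\delta]$. The resulting function $g$ vanishes on $[-\delta,\delta]$ and has integral $1$. The integrals $\int g\cos nz\,dz$ vanish for $1\le n\le N$ and are bounded by $2^{\tau N}$ for all $n$. Take $\psi=1-2\pi g$.
\end{proof}

\subsection{Sharpness of the conditions on $G$}

\begin{proof}[Proof of the ``only if'' parts of Theorem \ref{main}]
If $r(G)<\infty$, then $\delta_G$ is bounded. After a dilation we may assume $\delta_G<1$. Every double cone with base in $G$ then lies in
$$
\hat G=\{(t,\mathbf x):|t|<\delta_G(\mathbf x)\}\subset S.
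$$

(b) Let $r(G)=0$. For $j\geq1$ let $\delta_j$ be given by Lemma \ref{profile} for $\tau=2^{-j}/4$. Since $\delta_G$ vanishes at infinity, $H$ has a locally finite smooth partition of unity $\chi_0,\chi_1,\dots$ with compact supports such that, for $j\geq1$,
\begin{equation}\label{partition}
\delta_G(\mathbf x)<\delta_j\quad\text{whenever}\quad\dist(\mathbf x,\operatorname{supp}\chi_j)\le1 .
\end{equation}
Choose increasing positive integers $m_j$ with $2^{-m_j/4}\|E_1^{1/2}\chi_j\|\le2^{-j}$, and put $N_j=2^jm_j$. Let $(\mu_k)$ list the numbers $N_j$, each repeated $m_j$ times. Then $\sum1/\mu_k=1$, so the preceding construction applies. Moreover $\kappa(2n)\geq2^{m_j}$ for $n\geq N_j$.

For $j\geq1$ let $\psi^{(j)}$ be the profile of Lemma \ref{profile} for $\delta_j$ and $N_j$. Its coefficients vanish up to $N_j$ and are bounded by $2^{1+m_j/4}$. By (\ref{norm}),
$$
\|\xi(\chi_j,\psi^{(j)})\|\le2^{1-m_j/4}\|E_1^{1/2}\chi_j\|\le2^{1-j}.
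$$
Let $\psi^{(0)}$ be any profile equal to $1$ on $[-1,1]$. Then $\xi=\sum_{j\geq0}\xi(\chi_j,\psi^{(j)})$ converges in $\mathfrak h$.

The corresponding sum $u$ of solutions is locally finite and has Cauchy data $(\sum_j\chi_j\otimes\psi^{(j)},0)$. By (\ref{partition}), the first component equals $1$ on the ball of radius $\delta_G(\mathbf x)$ about $(\mathbf x,0)$. So $u(\cdot,0)=1$ on $\hat G$, and (\ref{wave}) gives
$$
\Re\langle\xi,If\rangle=\int f\qquad(f\in\D,\ \operatorname{supp}f\subset\hat G).
$$
Let $V_1$ be the Weyl operator with $V_1\varphi(\eta)V_1^*=\varphi(\eta)+\Re\langle\xi,\eta\rangle$. It carries $\phi_0(f)$ to $\phi_1(f)$ for these $f$. With $V_0$ from Lemma \ref{even}, the unitary $V_1V_0$ is an equivalence along $G$ between the additive split models $\B_0$ on $\H_+$ and $\B_1$ on $\H$. Their mass gaps are $2$ and $1$.

(a) Let $r(G)<\infty$, and take $\mu_k=k^2$. Put $\C(O)=\T(O)$ if $O$ contains two points at timelike distance at least $2$, and $\C(O)=\F(O)$ otherwise. By Lemma \ref{subnet}, $\C$ is a split model. It coincides with $\F$ along $G$. Since $\F$ is additive, it suffices to show that $\C$ is not. For this it is enough that $\T(D)\ne\F(D)$ for $D=D_2(0)$.

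Take a nonzero profile $\psi$ vanishing on $[-1,1]$ and a nonzero $\chi$ supported in $\sqrt3<|\mathbf x|<2$. Put $\xi=\xi(\chi,\psi)$. The function $\chi\otimes\psi$ vanishes on the ball $|\mathbf x|^2+z^2\le4$, so $e^{i\varphi(i\xi)}$ commutes with $\F(D)$ by (\ref{wave}). It does not commute with $\T(D)$. Indeed, if $\psi_n\ne0$, then
$$
\Re\langle\xi,I_nf\rangle=c_n^{-1}\psi_n\int f\cos(tE_n)\chi
$$
is nonzero for some $f$ supported in $D$.
\end{proof}

\subsection{The role of the phase space condition}

\begin{proposition}\label{nosplit}
For every $d\geq1$ there are two inequivalent additive models which are equivalent along a union of infinitely many disjoint unit balls.
\end{proposition}
\begin{proof}
Fix any admissible sequence $(\mu_k)$. Let $v_0=0$ and $v_k=4^{-k}$ for $k\geq1$, and let $\A_k$ be the model $\B_{v_k}$ of Lemma \ref{additive}. Taking tensor products with respect to the vacua, we obtain additive models
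$$
\X=\bigotimes_{k\geq1}\A_k,\qquad\Y=\A_0\otimes\X .
$$

{\it They are inequivalent.} The eigenvectors of the mass operator span the vacuum and the one-particle space. So $\Y(\W)$ has a proper subalgebra $\N$, invariant under the modular group, such that $\overline{\N\Omega}$ contains all these eigenvectors, namely $1\otimes\X(\W)$. We show that $\M=\X(\W)$ has none.

By Takesaki's theorem, $\M$ is the wedge algebra of the free net $\bigotimes_k\T$. Suppose that $\N\subset\M$ is invariant and that the projection $e$ onto $\overline{\N\Omega}$ fixes the one-particle space. There is a conditional expectation $\mathcal E:\M'\to J\N J$ with $eXe=\mathcal E(X)e$. For a free field operator $\varphi$ localized in $\W$ and $X\in\M'$,
$$
\varphi eX\Omega=\mathcal E(X)\varphi\Omega=eX\varphi\Omega=e\varphi X\Omega .
$$
The space $\M'\Omega$ is a core for $\varphi$, since it contains the coherent vectors of a real subspace with dense complex span. Thus $e\in\M'$. As $e\Omega=\Omega$, we get $e=1$ and $\N=\M$.

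{\it They are equivalent along a set $G$.} Let $B_n\subset H$ be the unit ball about $l_ne_1$, where $l_1=1$ and $l_{n+1}\geq l_n+10$ will be chosen below. Put $G=\bigcup_{n\geq1}B_n$. For a set $F$ of positive integers let $\M_k(F)=\bigvee_{n\in F}\A_k(B_n^\diamond)$, equipped with its vacuum state. We need two facts.

First, for finite $F$ there is an isomorphism $\M_k(F)\to\M_l(F)$ which matches the local algebras and moves the vacuum state by at most $C|F||v_k-v_l|$ in norm. To see this, take a profile $\psi$ equal to $1$ on $[-1,1]$, and $\chi$ equal to $1$ on the unit ball with support in its double. Let $\xi$ be the sum of the translates of $\xi(\chi,\psi)$ by $l_ne_1$, $n\in F$. By (\ref{wave}), the Weyl operator associated with $(v_l-v_k)\xi$ gives the isomorphism. For the index $0$ one also uses Lemma \ref{even}.

Second, the split property gives $\M_k([1,\infty))\cong\M_k([1,n])\otimes\M_k((n,\infty))$. We choose $l_{n+1}$ so large that, for all $k\le n+1$ and whatever the later choices, the vacuum state is within $2^{-n}$ of the product of its restrictions. To see that this is possible, factorize the Hilbert space by a local type I factor containing $\M_k([1,n])$, and take a Schmidt decomposition $\Omega=\sum_i\lambda_i\,\alpha_i\otimes\beta_i$. By (\ref{tail}) and polarization, each functional $\langle\beta_i,\cdot\,\beta_j\rangle-\delta_{ij}\omega$ has small norm on $\A_k(D_s(0))'$ for large $s$. Truncating the sum gives the estimate.

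For $k=0$ these estimates show that the vacuum state and the product of its restrictions to the single balls are quasi-equivalent. Indeed, each is a norm limit of states normal with respect to the other. For the product state, cut the vacuum after the first $n$ balls one by one. For the vacuum, cut it after every ball from the $n$-th on.

An infinite tensor product of von Neumann algebras is unchanged if the faithful normal reference states are altered by summable amounts in norm \cite{Bu}. So the algebras generated along $G$ by $\Y$ and by $\X$ are, respectively,
$$
\bigotimes_{k\geq1}\M_k([1,k])\otimes\M_0(\{k\})\otimes\M_k((k,\infty))
$$
and
$$
\bigotimes_{k\geq1}\M_k([1,k-1])\otimes\M_k(\{k\})\otimes\M_k((k,\infty)).
$$
Use the first fact to map $\M_k([1,k])$ onto $\M_{k+1}([1,k])$ and $\M_0(\{k\})$ onto $\M_k(\{k\})$, and leave the third factors fixed. The changes in the states are $O(k4^{-k})$, so these maps combine to an isomorphism.

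For $K\subset B_n$, this isomorphism carries $\A_0(K^\diamond)$ to $\A_n(K^\diamond)$. It fixes $\A_k(K^\diamond)$ for $1\le k<n$ and carries it to $\A_{k+1}(K^\diamond)$ for $k\geq n$. Hence it maps $\Y(K^\diamond)$ onto $\X(K^\diamond)$. Since $G$ lies in a half-space, the vacua are cyclic and separating for the two algebras. The isomorphism is therefore implemented by a unitary.
\end{proof}

\end{document}
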